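# On the smallest probability of missing a deadline in the M/G/1 queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Service guarantees are often stated as a bound on the probability that the response time exceeds a given deadline $t$. We study the infimum of this probability over all preemptive scheduling policies for the M/G/1 queue. The scheduler may know the job sizes exactly, through arbitrary predictions, or not at all. For every size distribution with finite mean, we show that first-come first-served with suitable time-outs is optimal as $t\to\infty$, up to factors $1+o(1)$ in the deadline and in the probability, uniformly in the traffic intensity $\rho$. The time-outs and their performance are given by a nonlinear renewal equation. For regularly varying sizes $B$ with tail index in $(1,2)$ we find the exact asymptotics of the infimum, again uniformly in $\rho$. It separates from the trivial bound $P(B>t)$ when $1-\rho$ is of order $tP(B>t)$, and size information lowers it by a factor of less than four.

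## 1. Introduction

The order in which a single server should attend to its jobs is one of the oldest questions in queueing theory. For the mean of the response time $T$ it was answered by Schrage (1968): serve the job with the shortest remaining processing time. Attention has since moved to the tail of $T$. For example, if the job size $B$ is regularly varying and the traffic intensity is $\rho<1$, then the M/G/1 processor sharing queue satisfies

$$P(T>t)\sim P\big(B>(1-\rho)t\big)\tag{1.1}$$

as $t\to\infty$ [see Zwart and Boxma (2000) and the survey by Boxma and Zwart (2007)]. Policies with the best tail asymptotics are studied by Wierman and Zwart (2012) and Yu and Scully (2024), and for several servers by Li, Harchol-Balter and Scheller-Wolf (2026). In these works the policy and the traffic intensity stay fixed while $t$ grows.

A service guarantee, however, names one deadline $t$, and the policy may be designed for it. The quantity of interest is then

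$$L(\rho,t)=\inf_{\text{policies}}P(T>t).\tag{1.2}$$

How to schedule for this objective is one of the open problems discussed by Harchol-Balter (2021). Some neighboring problems are understood. If the whole input is known in advance, the number of late jobs is minimized by the algorithm of Kise, Ibaraki and Mine (1978). Serving the earliest deadline first minimizes the amount of late work [Kruk et al. (2011)]. It also minimizes the number of late jobs when sizes are exponential and unobserved [see Das, Jenkins and Sengupta (2011) and the references there]. The result closest to ours is due to Zwart (2015). For known subexponential sizes and fixed $\rho<1$, he shows that rejecting the jobs that would miss the deadline loses a fraction of them asymptotic to $P(B>t)$. Since a job larger than $t$ is always late, it follows that

$$L(\rho,t)\sim P(B>t).\tag{1.3}$$

This leaves out heavily loaded systems, as well as systems in which the sizes are uncertain.

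The main obstacle to a lower bound for (1.2) is that a scheduler need not decide on arrival which jobs to give up. It can wait for up to $t$ time units, watching later arrivals and probing jobs to learn their sizes. In other admission problems, information about the future changes even the order of the optimal cost in heavy traffic [Spencer, Sudan and Xu (2014)].

We show that here this freedom has no first-order value. For every size distribution with finite mean and every kind of size information,

$$(1-\delta)\,\gamma\big(\rho,(1+\delta)t\big)\le L(\rho,t)\le\gamma(\rho,t)\tag{1.4}$$

for all $\rho<1$, once $t$ is large (Theorem 2.1). The number $\gamma(\rho,t)$ is defined by a one-dimensional integral equation. It is approached by serving jobs in order of arrival and timing out those that run too long. When $\gamma$ decays quickly, (1.4) locates the best deadline for a given probability, but does not give the best probability for a given deadline to first order. For regularly varying sizes with tail index in $(1,2)$ we obtain the latter too (Theorem 2.2), and we find exactly where (1.3) stops being valid (Corollary 2.3).

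The integral equation is an average-cost optimality equation, of the kind used to control the input of a queue [see, e.g., Johansen and Stidham (1980)]. Our lower bound charges a better informed controller through an approximate value function, as in the information relaxations of Brown, Smith and Sun (2010). The work lies in making the error of this comparison small relative to $\gamma$, without any regularity of the distribution.

## 2. The main results

Jobs arrive at an initially empty unit-speed server at the epochs $a_1<a_2<\cdots$ of a Poisson process. Job $i$ has a size $B_i>0$ and a label $Z_i$. The pairs $(B_i,Z_i)$ are i.i.d. copies of $(B,Z)$, independent of the epochs. We choose units so that $EB=1$, which makes the arrival rate equal to $\rho\in(0,1)$, and we write $\overline F(x)=P(B>x)$.

Only the label is revealed on arrival. Thus $Z=B$ describes *known sizes* and a constant $Z$ describes *unknown sizes*. A general $Z$ is a prediction, as in Mitzenmacher (2020).

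A *policy* is a measurable rule that maps the input, together with an independent random seed, to a schedule. Preemption and sharing of the server are free. The rule is defined for all inputs with sizes in $(0,\infty]$, and it uses only what can be observed:

- **(P1)** The schedule up to time $s$ depends only on the seed and on the jobs that arrive by time $s$.
- **(P2)** If $B_i$ is increased and everything else, including $Z_i$, is kept fixed, then the schedule does not change before the original completion time of job $i$.

A job is *late* if its response time exceeds $t$. The late fraction of a policy is

$$\limsup_{m\to\infty}\frac1{\rho m}\,E\,\#\{i:\ a_i\le m,\ \text{job } i \text{ is late}\},$$

and $L(\rho,t)$ is its infimum over all policies.

A *time-out policy* serves jobs in order of arrival. A job with label $z$ that has waited $w$ is served for at most $\sigma(w,z)\in[0,t-w]$ time units. If it is then unfinished, it moves to a background queue, which is served only when no other job is present. Only jobs that are timed out can be late.

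To see how the time-outs should be chosen, let $q(x)$ be the price, in late jobs, of adding a unit of work when the backlog is at distance $x$ from the deadline. For a measurable function $\sigma$ of the label with values in $[0,x]$, put

$$J_\sigma q(x)=E\left[\int_0^{B\wedge\sigma(Z)}q(x-v)\,dv+1\{B>\sigma(Z)\}\right],\qquad Jq(x)=\inf_\sigma J_\sigma q(x).\tag{2.1}$$

An arrival costs $Jq(x)$, while the server earns $q(x)$ per unit time, or $q(x)/\rho$ per arrival. The difference should be the late fraction $\gamma$, and work should be free when the backlog is empty. This leads to

$$Jq(x)-q(x)/\rho=\gamma\quad(0\le x\le t),\qquad q(t)=0.\tag{2.2}$$

With $\gamma=0$ and the fixed choice $\sigma=x$, the integral equation in (2.2) is the renewal equation behind the Pollaczek–Khintchine formula. Lemma 3.1 shows that (2.2) has a unique solution $(\gamma,q)$ with $q$ nonincreasing. We write $\gamma=\gamma(\rho,t)$.

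**Theorem 2.1.** *For all $t,\eta>0$ there is a time-out policy with late fraction at most $\gamma(\rho,t)+\eta$. Moreover, for every $\delta\in(0,1)$ there is an $\varepsilon_0>0$, depending only on $\delta$, with the following property. If $E(B\wedge t)^2\le\varepsilon_0t$, then for all $0<\rho<1$ and all labels,*

$$(1-\delta)\,\gamma\big(\rho,(1+\delta)t\big)\le L(\rho,t)\le\gamma(\rho,t).$$

Since $EB<\infty$, the condition on $t$ holds for all large $t$. So whatever any policy achieves, a time-out policy achieves with a marginally longer deadline and a marginally larger late fraction.

We next specialize to

$$\overline F\text{ regularly varying with index }-\alpha,\qquad 1<\alpha<2.\tag{2.3}$$

Jobs of size comparable to $t$ then carry a load of order $t\overline F(t)$. The relevant parameter compares the spare capacity with this load:

$$\beta=\beta(\rho,t)=\frac{1-\rho}{\rho\,t\overline F(t)}.$$

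Let $k=0$ stand for unknown sizes and $k=1$ for known sizes. Let $\mathcal C$ be the set of nonnegative, nonincreasing Lipschitz functions on $[0,1]$. For $f\in\mathcal C$ and $\beta\ge0$ define

$$\Gamma_kf(x,s)=\int_0^s\big(f(x-v)-f(x)\big)v^{-\alpha}dv+s^{-\alpha}\Big(1-k\int_0^sf(x-v)\,dv\Big)-f(x)\int_s^\infty v^{-\alpha}dv,\tag{2.4}$$

$$\Psi_k(\beta)=\sup_{f\in\mathcal C}\ \inf_{0<s\le x\le1}\big\{\Gamma_kf(x,s)-\beta f(x)\big\}.\tag{2.5}$$

These functions depend on the size distribution only through $\alpha$.

**Theorem 2.2.** *Suppose that (2.3) holds.*

(a) *As $t\to\infty$, $L(\rho,t)/\gamma(\rho,t)\to1$, uniformly in $0<\rho<1$ and in the choice of labels.*

(b) *For unknown sizes $(k=0)$ and for known sizes $(k=1)$, as $t\to\infty$,*

$$\sup_{0<\rho<1}\left|\frac{L(\rho,t)}{\overline F(t)\,\Psi_k(\beta(\rho,t))}-1\right|\to0.$$

(c) *The functions $\Psi_k$ are finite and continuous on $[0,\infty)$, tend to $1$ at infinity, and satisfy*

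$$1<\Psi_1\le\Psi_0\le\alpha^{\alpha/(\alpha-1)}\Psi_1.$$

The first corollary below gives the region in which (1.3) holds. The second bounds what can be gained by predicting sizes.

**Corollary 2.3.** *Suppose that (2.3) holds, let the labels be arbitrary, and let $\rho=\rho(t)$ with $t\to\infty$.*

(a) *If $(1-\rho)/(t\overline F(t))\to\infty$, then $L(\rho,t)\sim\overline F(t)$.*

(b) *If $(1-\rho)/(t\overline F(t))$ stays bounded, then*

$$1<\liminf\frac{L(\rho,t)}{\overline F(t)}\le\limsup\frac{L(\rho,t)}{\overline F(t)}<\infty.$$

**Corollary 2.4.** *Suppose that (2.3) holds. Let $L_0$ be the infimum for unknown sizes and $L$ the infimum for arbitrary labels. Then*

$$\limsup_{t\to\infty}\ \sup_{0<\rho<1}\frac{L_0(\rho,t)}{L(\rho,t)}\le\alpha^{\alpha/(\alpha-1)}<4.$$

It is worth comparing these statements with (1.1). The tail under processor sharing exceeds $\overline F(t)$ by the factor $(1-\rho)^{-\alpha}$, which is unbounded in heavy traffic. A time-out policy also needs no size information, and it stays within a constant factor of $\overline F(t)$ at all loads. For Pareto sizes that factor falls to one as $t$ passes the scale $(1-\rho)^{-1/(\alpha-1)}$.

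## 3. Proofs

We first study equation (2.2), then prove Theorem 2.1, and finally treat the regularly varying case. Throughout, let

$$U(s)=\int_0^sv\overline F(v)\,dv=\tfrac12E(B\wedge s)^2,\qquad D(s)=\frac1\rho-E(B\wedge s)=\frac{1-\rho}\rho+\int_s^\infty\overline F(v)\,dv.$$

For $0<s\le t$ we have

$$U(s)\le s,\qquad \overline F(s)\le\frac1s\wedge\frac{2U(s)}{s^2},\qquad U(t)\le U(s)+tD(s).\tag{3.1}$$

Parts (a) and (b) of the first lemma are analogues of the bounds of Odoni (1969) for Markov decision processes.

**Lemma 3.1.** *Let $\mathcal K$ be the set of nonincreasing functions $r:[0,t]\to[0,\infty)$. Equation (2.2) has exactly one solution with $q\in\mathcal K$, and $0\le\gamma\le1$. For $r\in\mathcal K$ and real $g$:*

(a) *if $Jr-r/\rho\ge g$ on $[0,t]$, then $\gamma\ge g$;*

(b) *if $Jr-r/\rho\le g$ on $[0,t]$ and $r(t)=0$, then $\gamma\le g$;*

(c) *if $Jr-r/\rho\le0$ on $[0,t]$, then $q\le r$.*

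**Proof.** For $r\in\mathcal K$ the function $Jr$ is nonincreasing, because a larger $x$ lowers the integrand in (2.1) and allows more time-outs. The choice $\sigma=0$ gives $Jr\le1$. The map

$$\Phi_gr=\rho\,(Jr-g)^+$$

therefore sends $\mathcal K$ into itself. It preserves order and, since $EB=1$, it is a contraction with constant $\rho$ in the supremum norm. Its fixed point $q_g$ is continuous and nonincreasing in $g$. We have $q_1=0$, and $q_g>0$ for $g<0$. Hence $\gamma=\min\{g:q_g(t)=0\}$ exists and lies in $[0,1]$. For $g<\gamma$ the function $q_g$ is positive, so $q_g=\rho(Jq_g-g)$. Letting $g\uparrow\gamma$ shows that $(\gamma,q_\gamma)$ solves (2.2).

In (a), take $g'<g$. Then $r\le\Phi_{g'}r$, so $r\le q_{g'}$ by iteration, and $q_{g'}(t)\ge\rho(Jr(t)-g')>0$. Thus $\gamma>g'$. In (b), $\Phi_gr\le r$, so $q_g\le r$ and $q_g(t)=0$. In (c), $\Phi_\gamma r\le r$, so $q_\gamma\le r$.

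By (a) and (b), every solution of (2.2) in $\mathcal K$ has the same $\gamma$. It is then a fixed point of $\Phi_\gamma$, which proves uniqueness. $\square$

By part (a), $\gamma(\rho,t)$ is nonincreasing in $t$. The next lemma gives the upper bound in Theorem 2.1, and a lower bound that suffices when the price of work is small.

**Lemma 3.2.** (a) *For every $\eta>0$ some time-out policy has late fraction at most $\gamma(\rho,t)+\eta$.*

(b) *Let $\tau\ge t$, and let $q$ solve (2.2) on $[0,\tau]$. Then*

$$L(\rho,t)\ge\frac{\gamma(\rho,\tau)}{1+tq(\tau-t)}.$$

**Proof.** (a) Let $(\gamma,q)$ solve (2.2) on $[0,t]$. Enumerate a countable dense subset of $[0,t]$ that contains $0$ and the discontinuities of $Jq$. At each of its points choose a time-out that is within $\eta/2$ of the infimum in (2.1). For general $x$, use the time-out of the first listed point $x'\le x$ with $Jq(x')\le Jq(x)+\eta/2$. This is a measurable choice $\sigma_x$ with $J_{\sigma_x}q(x)\le Jq(x)+\eta$.

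Apply $\sigma_{t-w}$ to a job that has waited $w$. Let $W\in[0,t]$ be the workload generated by the truncated sizes, and let $h(w)=\int_0^wq(t-v)\,dv$. Between arrivals $h(W)$ decreases at rate $q(t-W)$. This includes the case $W=0$, since $q(t)=0$. At an arrival that finds $W=w$, the expected increase of $h(W)$ plus the probability of a time-out is at most $q(t-w)/\rho+\gamma+\eta$. As $h\ge0$, the expected number of time-outs among the arrivals in $[0,m]$ is at most $\rho m(\gamma+\eta)$.

(b) Now let $W$ be the workload with full sizes, reset to zero whenever an arrival would take it above $t$. Suppose that job $i$ causes a reset. Then some job $j\le i$, arriving after the previous reset, satisfies $B_j+\cdots+B_i>a_i+t-a_j$. One of the jobs $j,\dots,i$ is late under every schedule. Hence there are at least as many late jobs as resets.

Let $h(w)=\int_0^wq(\tau-v)\,dv$. At an arrival that finds $W=w$, the expected increase of $h(W)$ plus $1+h(t)$ times the probability of a reset equals

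$$J_{t-w}\,q(\tau-w)\ge q(\tau-w)/\rho+\gamma(\rho,\tau).$$

So the expected number of resets in $[0,m]$ is at least $(\rho m\gamma(\rho,\tau)-h(t))/(1+h(t))$. Finally, $h(t)\le tq(\tau-t)$. $\square$

All our upper estimates of $q$ come from constant time-outs, so they hold for all labels.

**Lemma 3.3.** *Let $(\gamma,q)$ solve (2.2) on $[0,t]$.*

(a) *If $a,s,\ell>0$ and $a+s+\ell\le t$, then*

$$\gamma+D(s)\,q(a+s+\ell)\le\frac{U(s)}\ell\,q(a)+\overline F(s).\tag{3.2}$$

(b) *Let $A>0$. Suppose that for every $x\in(A,t]$ there is an $s\in(0,x/2]$ with $2U(s)/x+x\overline F(s)/A\le D(s)$. Then $q(x)\le A/x$ on $(0,t]$.*

**Proof.** For $r\in\mathcal K$ and $s\le x$, the time-out $\sigma=s$ gives

$$Jr(x)-r(x)/\rho\le\int_0^s\big(r(x-v)-r(x)\big)\overline F(v)\,dv+\overline F(s)-D(s)r(x).\tag{3.3}$$

For (a), take $r=q$ and average over $x\in[a+s,a+s+\ell]$. The integral of $q(x-v)-q(x)$ over this interval is at most $vq(a)$.

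For (b), take $r(x)=1\wedge(A/x)$. If $x\le A$, then $Jr(x)\le1\le r(x)/\rho$. If $x>A$ and $v\le x/2$, then $r(x-v)-r(x)\le2Av/x^2$, so the right side of (3.3) is nonpositive for the given $s$. Now apply Lemma 3.1(c). $\square$

We turn to the lower bound in Theorem 2.1. Fix $\delta\in(0,1/10)$, let $\tau=(1+5\delta)t$, and let $(\gamma,q)$ solve (2.2) on $[0,\tau]$. Define

$$\varepsilon=\frac{U(t)}t,\qquad n=\varepsilon^{-1/100},\qquad K=q(\delta t)+\frac1{\delta t},\qquad b=\frac nK\wedge\frac tn.$$

Until the end of the proof of Theorem 2.1, $C$ denotes constants that depend only on $\delta$, and $n$ is assumed to exceed a threshold that depends only on $\delta$. The exponents are chosen for convenience.

If $q(\delta t)\le\delta/t$, then Lemma 3.2(b) already gives $L(\rho,t)\ge\gamma/(1+\delta)$. We therefore assume that

$$q(\delta t)>\delta/t,\qquad\text{so that}\qquad 1/t\le K\le Cq(\delta t).\tag{3.4}$$

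The next lemma says that this forces the system to be in heavy traffic, and prevents $\gamma$ from being extremely small.

**Lemma 3.4.** *Under (3.4),*

$$K\le\frac{Cn^{200}}t,\qquad D(b)\le n^3\varepsilon,\qquad U(b)\ge\frac{\varepsilon t}{2n^3},\qquad\gamma\ge\frac{e^{-5n^3}}t.$$

*In particular, $\rho\ge1/2$.*

**Proof.** For $x\le\tau\le2t$ take $s=\varepsilon x/16$. By (3.1), $D(s)\ge\varepsilon/2$, $2U(s)/x\le\varepsilon/8$ and $x\overline F(s)\le16/\varepsilon$. Lemma 3.3(b) applies with $A=64/\varepsilon^2$ and gives

$$q(x)\le64n^{200}/x.\tag{3.5}$$

This proves the first claim.

The second and third claims follow from (3.1) once we show that $D(b)\le n^3U(b)/t$. Suppose the contrary. Then there is an $s\in[b/2,b]$ with

$$\overline F(s)/D(s)\le CK(\log n)/n.\tag{3.6}$$

Indeed, if $b=t/n$, then $s=b$ works, since $\overline F(b)/D(b)\le2t/(n^3b^2)=2/(nt)$. If $b=n/K$, then $D(b/2)-D(b)\le2U(b)/b\le2tD(b)/b$, and so

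$$\int_{b/2}^b\frac{\overline F(s)}{D(s)}\,ds=\log\frac{D(b/2)}{D(b)}\le\log(1+2t/b)\le C\log n,$$

which again gives (3.6).

Use this $s$ in (3.2), with $\ell=\delta t/400\ge s$. Since $U(s)/D(s)\le t/n^3$, we obtain

$$q(a+2\ell)\le Cn^{-3}q(a)+CK(\log n)/n.$$

Iterate 100 times, starting from $a=\delta t/2$, and use (3.5). The result is $q(\delta t)\le CK(\log n)/n$, which contradicts (3.4).

For the last claim let $\kappa=2n^3/t$ and $r(x)=e^{-\kappa x}/(t+\kappa t^2/2)$. Whether or not the job is timed out, the random variable in the definition of $J_\sigma r(x)$ is at least $r(x)\big(B\wedge t+\kappa(B\wedge t)^2/2\big)$. Hence, for $x\le\tau$,

$$Jr(x)-r(x)/\rho\ge r(x)\big(\kappa U(t)-D(t)\big)\ge r(\tau)\,n^3\varepsilon\ge e^{-5n^3}/t.$$

Lemma 3.1(a) completes the proof. $\square$

We now replace $q$ by a smoother price, written as a function of the backlog. It satisfies one half of (2.2) with some room to spare. Let $\theta=n^4/t$ and $I=[-\delta t,(1+\delta)t]$.

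**Lemma 3.5.** *Under (3.4) there is a nondecreasing function $p:\mathbb R\to(0,K]$ with the following properties, where $\Delta(y,s)=\int_0^sp(y+v)\,dv$. For all $y\in\mathbb R$ and $s\ge0$,*

$$p(y+s)\le e^{2\theta s}p(y),\qquad p(y+s)-p(y)\le2\theta\Delta(y,s).\tag{3.7}$$

*For $y\in I$, any measurable $\sigma$ with values in $[0,t]$, and $S=B\wedge\sigma(Z)$,*

$$E\left[\Big(1-\frac{\delta S}{4t}\Big)\Delta(y,S)+1\{S<B\}\right]\ge\frac{p(y)}\rho+(1-5\delta)\gamma.\tag{3.8}$$

**Proof.** Let $p_0(y)=q((1+4\delta)t-y)$ for $-\delta t\le y\le(1+2\delta)t$. Set $p_0=0$ to the left of this interval and $p_0=K$ to its right. Let

$$p_1(y)=\int_0^\infty p_0(y+a)\,\theta e^{-\theta a}\,da,$$

and define $\Delta_0$ and $\Delta_1$ from $p_0$ and $p_1$ as in the statement. We first show that

$$E\big[\Delta_0(y,S)+1\{S<B\}\big]\ge p_0(y)/\rho+\gamma,\qquad-\delta t\le y\le(1+2\delta)t.\tag{3.9}$$

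Put $x=(1+4\delta)t-y$. For $0\le v\le x-\delta t$ we have $p_0(y+v)\ge q(x-v)$, with an excess of at least $1/(\delta t)$ when $v>x-2\delta t$. If $S>x-\delta t$, this excess integrates to at least one, which pays for a time-out at $x-\delta t$. So the left side of (3.9) is at least $J_{\sigma\wedge(x-\delta t)}q(x)$, and (3.9) follows from (2.2).

For $y>(1+2\delta)t$, inequality (3.9) fails by at most $2K+\gamma$. Averaging over shifts and using Lemma 3.4, we get, for $y\in I$,

$$E\big[\Delta_1(y,S)+1\{S<B\}\big]\ge\frac{p_1(y)}\rho+\gamma-(2K+\gamma)e^{-\delta n^4}\ge\frac{p_1(y)}\rho+(1-\delta)\gamma.\tag{3.10}$$

Finally, let $\varphi(y)=\exp\big(-\delta(3-y/t)^+\big)$ and $p=\varphi p_1$. Both $\log\varphi$ and $\log p_1$ are nondecreasing and $\theta$-Lipschitz, which gives (3.7). For $y\in I$, the monotonicity of $p_1$ gives

$$\Delta(y,S)\ge\varphi(y)\int_0^S\Big(1+\frac{\delta v}t\Big)p_1(y+v)\,dv\ge\varphi(y)\Big(1+\frac{\delta S}{2t}\Big)\Delta_1(y,S).$$

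Also $(1-\delta S/4t)(1+\delta S/2t)\ge1$, and $1-4\delta\le\varphi\le1$ on $I$. Multiplying (3.10) by $\varphi(y)$ proves (3.8). $\square$

**Proof of Theorem 2.1.** The upper bound is Lemma 3.2(a). Since $\gamma(\rho,\cdot)$ is nonincreasing and $\delta$ is arbitrary, it is enough to show, under (3.4), that every policy has late fraction at least $(1-9\delta)\gamma$.

Fix a policy. Let $S_i$ be the service that job $i$ receives by time $a_i+t$, and let $\chi_i=1\{S_i<B_i\}$ indicate that it is late. Let $\mathcal G_i$ be generated by the seed, all arrival epochs, and the sizes and labels of all jobs other than $i$. Let $\sigma_i(z)\le t$ be the service that job $i$ would receive by time $a_i+t$ if it had label $z$ and infinite size. The function $\sigma_i$ is determined by $\mathcal G_i$, and (P2) gives

$$S_i=B_i\wedge\sigma_i(Z_i).\tag{3.11}$$

*Step 1: an adapted backlog.* The amount $S_i$ may depend on later arrivals. We therefore record only the first $u$ units of each job when it arrives, and we correct the record at its deadline. Put

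$$u=tn^{-20},\qquad M=n^7,\qquad V_i=B_i\wedge u,\qquad X(s)=\sum_{a_j\le s}V_j-s\quad(s\in\mathbb R).$$

We define numbers $\widetilde S_i\le S_i$ recursively. Let $W$ be the workload of a work-conserving queue that receives $\widetilde S_j$ at time $a_j$, with $W=0$ at negative times. Set

$$\xi_i=\sum_{a_i<a_j<a_i+t}V_j-t,\qquad z_i=W(a_i-)+\xi_i.$$

If $S_i\le u$, let $\widetilde S_i=S_i$. Otherwise let $\widetilde S_i$ be the largest $s\in[u,S_i]$ with $\int_u^sp(z_i+v)\,dv\le M$. For $j\le i$, the amounts $S_j,\dots,S_i$ are all served during $[a_j,a_i+t]$. Therefore $0\le W\le t$.

Now define

$$Y(s)=W(s-t)+X(s)-X(s-t),\qquad y_i=Y(a_i-).$$

By (P1), $Y$ is adapted to the filtration generated by the seed and the input, and $y_i$ is $\mathcal G_i$-measurable. At time $a_i$ the process jumps from $y_i$ to $y_i+V_i$. At time $a_i+t$ it jumps from $z_i+V_i$ to $z_i+\widetilde S_i$. Between jumps it decreases at rate at most one. The two jumps of job $i$ change $\int_0^{Y}p$ by

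$$H_i=\Delta(y_i,V_i)+\Delta(z_i,\widetilde S_i)-\Delta(z_i,V_i)\ge-KB_i.$$

Write $\sum'$ for the sum over $t\le a_i\le m$. Apply the chain rule on $[0,m+t]$, using $Y(0)=-t\le Y$ and $EY(m+t)\le t$. This gives

$$E{\sum}'H_i\le E\int_t^mp(Y(s))\,ds+5Kt=E{\sum}'\frac{p(y_i)}\rho+5Kt,\tag{3.12}$$

where the equality is the compensation formula for Poisson arrivals.

*Step 2: typical windows.* For $a_i\ge t$, let $G_i\in\mathcal G_i$ be the event that the following hold on $[a_i-t,a_i+t]$ once job $i$ is deleted: the oscillation of $X$ is at most $3n^4u$, and at most $n^4$ jobs larger than $u$ arrive.

The drift of $X$ is $-\rho D(u)$, and $D(u)\le D(b)+U(t)/u\le2n^{-80}$. The jumps of $X$ are at most $u$, and its variance over time $2t$ is at most $4\varepsilon t^2\le u^2$. Also $2t\overline F(u)\le1$. Apply the exponential maximal inequality, with parameters $\pm1/u$, to the centered process, and a Chernoff bound to the Poisson count. By the Mecke formula [Last and Penrose (2017), Theorem 4.1],

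$$E{\sum}'1_{G_i^c}\le Ce^{-n^4}\rho(m-t).\tag{3.13}$$

The same drift and variance bounds give

$$E|\xi_i|\le2n^{-50}t.\tag{3.14}$$

On $G_i$ we have $y_i\in I$ and $|\xi_i|\le3n^{-16}t$.

We need two comparisons between the record at the arrival and at the deadline. Let $N_i$ be the number of late jobs among those arriving in $[a_i-t,a_i)$. Since $\widetilde S_j-V_j\ge-u\chi_j$, the dynamics of $Y$ give

$$z_i\ge y_i-|\xi_i|-uN_i.\tag{3.15}$$

In the other direction, on $G_i$,

$$p(z_i+V_i)\le(1+Cn^{-8})\,p(y_i)+4n^{15}/t.\tag{3.16}$$

To see this, cut $[a_i,a_i+t)$ at the deadlines of the jobs larger than $u$. There are at most $n^4$ cuts. At each one, $p(Y)$ increases by at most $2\theta M=2n^{11}/t$, by (3.7) and the definition of $\widetilde S_j$. Between cuts, all jobs entering $W(\cdot-t)$ have $\widetilde S_j\le V_j$. There, $Y$ increases by at most three times the oscillation of $X$, hence by at most $12n^{-16}t$. By (3.7), $p(Y)$ then grows by a factor of at most $\exp(24n^{-12})$. Combining the pieces gives (3.16).

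*Step 3: the contribution of one job.* Work on $G_i$ and drop the index $i$. Let $c$ solve $\Delta(y,c)=M$, so that $c\ge M/K\ge2b$. Put

$$S'=S\wedge c,\qquad\chi'=1\{S'<B\},\qquad\Delta'=\Delta(y,S')=\Delta(y,S)\wedge M.$$

Suppose first that $S\le u$. Then $S\le V$, with equality unless $\chi=1$. By (3.16),

$$H\ge\Delta(y,S)-(V-S)\big(p(z+V)-p(y)\big)\ge\Delta'-\chi V\big(Cn^{-8}p(y)+4n^{15}/t\big).$$

Here $4n^{15}V/t\le4n^{-5}$, and $Vp(y)\le2n$ if $B\le2b$.

Suppose instead that $S>u$. By (3.7) and (3.15),

$$H=\Delta(y,u)+M\wedge\int_u^Sp(z+v)\,dv\ge e^{-2\theta(|\xi|+uN)}\Delta'\ge\Delta'-2\theta|\xi|\Delta'-2n^{-9}N.$$

In both cases,

$$H+\delta\chi+2n^{-9}N1\{B>u\}\ge\Delta'-2\theta|\xi|\Delta'1\{B>u\}-Cn^{-8}p(y)B1\{B>2b\}.\tag{3.17}$$

Next, $\chi\ge\chi'-1\{S>c\}$, and $\Delta'=M$ on $\{S>c\}$. We claim that

$$2\theta|\xi|\Delta'1\{B>u\}+1\{S>c\}\le\frac{\delta S'}{8t}\Delta'+p(y)\Big(\frac{4|\xi|}n1\{B>u\}+\frac{2B}{n^7}1\{B>2b\}\Big).\tag{3.18}$$

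If $S'\ge tn^{-5}$, the left side is at most $(6n^{-12}+n^{-7})\Delta'$, and the first term on the right covers it. If $S'<tn^{-5}$, then $\Delta'\le2p(y)S'$ by (3.7), and the second term covers it.

Finally,

$$\delta\chi+\frac{\delta S'}{8t}\Delta'\ge p(y)\frac{\delta(B\wedge b)^2}{8t}.\tag{3.19}$$

If $\chi=1$, this holds because $Kb^2\le t$. If $\chi=0$, it holds because $S'\ge B\wedge b$ and $\Delta'\ge p(y)S'$.

Define

$$Q=H+(1+2\delta)\chi+2n^{-9}N1\{B>u\}1_G.$$

Combining (3.17)–(3.19), we obtain on $G$

$$Q\ge\Big(1-\frac{\delta S'}{4t}\Big)\Delta'+\chi'+p(y)R,\tag{3.20}$$

where

$$R=\frac{\delta(B\wedge b)^2}{8t}-\frac{CB}{n^7}1\{B>2b\}-\frac{4|\xi|}n1\{B>u\}.$$

The remainder $R$ does not involve the policy.

*Step 4: expectations.* Given $\mathcal G_i$, the quantities $y_i$, $\xi_i$, $c$ and $\sigma_i$ are fixed, while $(B_i,Z_i)$ has its original law. By (3.11), we may apply (3.8) to the time-out $\sigma_i\wedge c$. By Lemma 3.4, $E[B;B>2b]\le2D(b)\le2n^3\varepsilon$ and $E(B\wedge b)^2\ge\varepsilon t/n^3$. By (3.1), $\overline F(u)\le2n^{40}\varepsilon/t$. Hence

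$$E[R_i\mid\mathcal G_i]\ge e_i:=\varepsilon\Big(\frac\delta{16n^3}-\frac{8n^{39}|\xi_i|}t\Big).$$

Off $G_i$ we have $E[Q_i\mid\mathcal G_i]\ge-K$. So in all cases

$$E[Q_i\mid\mathcal G_i]\ge\frac{p(y_i)}\rho+(1-5\delta)\gamma+p(y_i)e_i-(4K+\gamma)1_{G_i^c}.$$

The variable $\xi_i$ is independent of $(a_i,y_i)$, and $Ee_i\ge0$ by (3.14). By (3.13) and Lemma 3.4, the last term costs at most $\delta\gamma$ per job on average. Summing and using (3.12),

$$E{\sum}'(Q_i-H_i)\ge(1-6\delta)\gamma\rho(m-t)-5Kt.$$

A late job is counted in $N_i1\{B_i>u\}1_{G_i}$ for at most $n^4+1$ indices $i$, because all these jobs arrive within time $t$ of each other. Thus the left side is at most $1+3\delta$ times the expected number of late jobs arriving by time $m$. Divide by $\rho m$ and let $m\to\infty$. $\square$

For the rest of this section assume (2.3). Constants $C$ now depend only on $F$, and we write $\gamma(t)$ for $\gamma(\rho,t)$. We use the uniform convergence theorem and Karamata's theorem [Bingham, Goldie and Teugels (1987), Theorems 1.5.2 and 1.5.11]. The latter gives, as $s\to\infty$,

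$$U(s)\sim\frac{s^2\overline F(s)}{2-\alpha},\qquad\int_s^\infty\overline F(v)\,dv\sim\frac{s\overline F(s)}{\alpha-1}.\tag{3.21}$$

**Lemma 3.6.** *The following hold uniformly in $\rho$ and in the labels.*

(a) *There is a constant $A$ such that every solution of (2.2) satisfies $q(x)\le A/x$. Also $\gamma(t)\le C\overline F(t)$ for large $t$.*

(b) *If $t\to\infty$ and $\beta(\rho,t)\to\infty$, then $\gamma(t)/\overline F(t)\to1$.*

(c) *For every small $\delta>0$ and all $t\ge t_0(\delta)$,*

$$\gamma(t)\le\gamma((1+\delta)t)+C\big(1+\beta(\rho,t)\big)\delta^{\alpha-1}\overline F(t).$$

**Proof.** (a) Take $s=(2-\alpha)x/4$ in Lemma 3.3(b). By (3.21), $2U(s)/x\sim s\overline F(s)/2$, while $D(s)\ge s\overline F(s)$ for large $x$. So the condition of that lemma holds when $A$ is large. Now (3.2) with $a=s=\ell=x/3$ gives

$$\gamma(t)+\frac{1-\rho}\rho\,q(x)\le C\overline F(x)\tag{3.22}$$

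for large $x\le t$. Take $x=t$.

(b) For fixed small $\delta$, (3.22) gives $q(\delta t)=O(1/(\beta t))$. By (3.2) with $a=\ell=\delta t$ and $s=(1-2\delta)t$,

$$\gamma(t)\le O(\overline F(t)/\beta)+\overline F((1-2\delta)t).$$

On the other hand, $\gamma(t)\ge L(\rho,t)\ge\overline F(t)$. Let $\delta\downarrow0$.

(c) Let $\tau=(1+\delta)t$, let $q$ solve (2.2) on $[0,\tau]$, and put $c=q(t)$ and $\eta=\delta^{\alpha-1}$. In $Jq(\tau)=\gamma(\tau)$, a job larger than $2\delta t$ contributes at least $1\wedge(c\delta t)$, whether or not it is timed out. Hence

$$1\wedge(c\delta t)\le\gamma(\tau)/\overline F(2\delta t)\le C\delta^\alpha,$$

and so $c\le C\eta/t$ when $\delta$ is small.

Let $r=(1+\eta)(q-c)$ on $[0,t]$, so that $r(t)=0$. For every time-out $\sigma$,

$$J_\sigma r=(1+\eta)(J_\sigma q-c)+E\big[(1+\eta)c(B-\sigma(Z))^+-\eta1\{B>\sigma(Z)\}\big].$$

The expectation is at most $E(2cB-\eta)^+\le\eta E(CB/t-1)^+\le C\eta\overline F(t)$. Therefore

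$$Jr-r/\rho\le(1+\eta)\gamma(\tau)+2c\,\frac{1-\rho}\rho+C\eta\overline F(t).$$

Since $(1-\rho)/\rho=\beta t\overline F(t)$, the claim follows from part (a) and Lemma 3.1(b). $\square$

**Proof of Theorem 2.2.** It suffices to consider sequences along which $t\to\infty$ and $\beta(\rho,t)\to\beta_*\in[0,\infty]$. If $\beta_*=\infty$, then $L(\rho,t)\sim\gamma(t)\sim\overline F(t)$ by Lemma 3.6(b). If $\beta_*<\infty$, then Theorem 2.1, Lemma 3.6(c) and the bound $\gamma(t)\ge\overline F(t)$ give

$$\liminf\frac{L(\rho,t)}{\gamma(t)}\ge(1-\delta)\big(1-C(1+\beta_*)\delta^{\alpha-1}\big).$$

Letting $\delta\downarrow0$ proves (a).

For (b), note that with unknown sizes a time-out is a constant $s$. With known sizes it is optimal in (2.1) to serve in full the jobs up to some size $s\le x$, and to give the others nothing. In both cases,

$$Jr(x)=\inf_{0\le s\le x}\left\{\int_0^sr(x-v)\big(\overline F(v)-k\overline F(s)\big)\,dv+\overline F(s)\right\}.\tag{3.23}$$

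Let $\nu_t(v)=\overline F(tv)/\overline F(t)$, and define $\Gamma_k^t$ by (2.4) with the function $v^{-\alpha}$ replaced by $\nu_t$. For $r(x)=f(x/t)/t$, a change of variables in (3.23) gives

$$\frac1{\overline F(t)}\inf_{[0,t]}(Jr-r/\rho)=\psi_t(f):=\inf_{0\le s\le x\le1}\big\{\Gamma_k^tf(x,s)-\beta(\rho,t)f(x)\big\}.\tag{3.24}$$

Assume that $\beta_*<\infty$, and let $\psi(f)$ be the infimum in (2.5) at $\beta_*$. Let $\mathcal C_M$ consist of those $f\in\mathcal C$ whose supremum and Lipschitz constant are at most $M$. We claim that, for each fixed $M$,

$$\sup_{f\in\mathcal C_M}|\psi_t(f)-\psi(f)|\to0.\tag{3.25}$$

The choice $s=x=1$ bounds both infima from above, uniformly on $\mathcal C_M$. By (3.21), $\int_y^\infty\overline F\le C(1+y)\overline F(y)$ for all $y\ge0$. So, for $s\le s_0$ with $s_0$ small and $t$ large,

$$\Gamma_k^tf(x,s)\ge\nu_t(s)\big(1-CM(s+1/t)\big)\ge\nu_t(s_0)/2,$$

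and similarly $\Gamma_kf(x,s)\ge s_0^{-\alpha}/2$. Both infima may therefore be restricted to $s\ge s_0$, for a fixed $s_0>0$. On $[s_0,1]$ we have $\nu_t(v)\to v^{-\alpha}$ uniformly. By (3.21) and Scheffé's lemma,

$$\int_0^\infty(v\wedge1)\,|\nu_t(v)-v^{-\alpha}|\,dv\to0.$$

Since $0\le f(x-v)-f(x)\le Mv$, this proves (3.25).

Lemma 3.1(a) and (3.24) give $\gamma(t)/\overline F(t)\ge\psi_t(f)$ for each $f\in\mathcal C$. Hence $\liminf\gamma(t)/\overline F(t)\ge\Psi_k(\beta_*)$. In particular, $\Psi_k$ is finite.

For the converse, let $q$ solve (2.2) on $[0,(1+2\delta)t]$, and put

$$r(x)=\frac1{\delta t}\int_{\delta t}^{2\delta t}q(x+a)\,da,\qquad0\le x\le t.$$

A time-out that is allowed at $x$ is allowed at $x+a$. Averaging (2.2) thus gives $Jr-r/\rho\ge\gamma((1+2\delta)t)$. By Lemma 3.6(a), the function $f(x)=tr(tx)$ belongs to $\mathcal C_M$ with $M=A/\delta^2$. By (3.24) and (3.25),

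$$\limsup\gamma((1+2\delta)t)/\overline F(t)\le\Psi_k(\beta_*).$$

Applying Lemma 3.6(c) and letting $\delta\downarrow0$, we conclude that $\gamma(t)/\overline F(t)\to\Psi_k(\beta_*)$.

Set $\Psi_k(\infty)=1$. We have shown that $L(\rho,t)/\overline F(t)\to\Psi_k(\beta_*)$ whenever $t\to\infty$ and $\beta(\rho,t)\to\beta_*$ in $[0,\infty]$. For each $t$, the parameter $\beta(\rho,t)$ takes every value in $(0,\infty)$. A diagonal argument therefore shows that $\Psi_k$ is continuous on $[0,\infty]$, and (b) follows by compactness.

It remains to prove the inequalities in (c). That $\Psi_1\le\Psi_0$ is clear from (2.4). To see that $\Psi_1>1$, take $f(x)=\eta(1-x)$ with $1/\eta=\beta+\alpha/(\alpha-1)$. Using $1-x\le1-s$, we get

$$\Gamma_1f(x,s)-\beta f(x)=s^{-\alpha}+\frac{\eta\alpha s^{2-\alpha}}{2(2-\alpha)}-\eta(1-x)\Big(\frac{\alpha s^{1-\alpha}}{\alpha-1}+\beta\Big)\ge s^{1-\alpha}+\frac{\eta\alpha s^{2-\alpha}}{2(2-\alpha)}.\tag{3.26}$$

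The infimum of the right side over $s\in(0,1]$ exceeds one.

Finally, let $\Lambda=\alpha^{\alpha/(\alpha-1)}$ and $s'=\alpha^{-1/(\alpha-1)}s$. Then $(s')^{-\alpha}=\Lambda s^{-\alpha}$ and $(s')^{1-\alpha}=\alpha s^{1-\alpha}$, so that

$$\Lambda\,\Gamma_1(f/\Lambda)(x,s)-\Gamma_0f(x,s')=\int_0^s\big(f(x-v)-f(x)\big)\big(v^{-\alpha}1\{v>s'\}-s^{-\alpha}\big)\,dv.$$

The second factor of the integrand has integral zero, and it changes sign once, from negative to positive. The first factor is nondecreasing in $v$. Hence the integral is nonnegative, and $\Psi_0\le\Lambda\Psi_1$ follows from (2.5). $\square$

**Proof of Corollaries 2.3 and 2.4.** Constant time-outs are available with any labels, and known sizes allow the best time-out for each job. So the operator $J$ for arbitrary labels lies between those for known and for unknown sizes. By Lemma 3.1(a), the same is true of $\gamma$. Theorem 2.2 now gives, uniformly in $\rho$,

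$$(1-o(1))\,\Psi_1(\beta)\le L(\rho,t)/\overline F(t)\le(1+o(1))\,\Psi_0(\beta).$$

In Corollary 2.3(a) we have $\beta\to\infty$. In Corollary 2.3(b) we have $\rho\to1$, and $\beta$ stays bounded. Both corollaries follow from Theorem 2.2(c), since $\alpha^{\alpha/(\alpha-1)}$ increases from $e$ to $4$ on $(1,2)$. $\square$

## 4. Numerical approximations

Theorems 2.1 and 2.2 suggest using $\gamma(\rho,t)$ as an approximation to $L(\rho,t)$. By Lemma 3.2(a), it is an upper bound at every $t$, and the proof of Lemma 3.1 provides a way to compute it. For $g\in[0,1]$, the iterates $\Phi_g^j0$ increase to $q_g$ with uniform error at most $\rho^j$. Since $q_g(t)>0$ exactly when $g<\gamma$, the value $\gamma$ can be located by bisection. Any approximate solution $r\in\mathcal K$ with $r(t)=0$ certifies its own accuracy, because

$$\inf_{[0,t]}(Jr-r/\rho)\le\gamma(\rho,t)\le\sup_{[0,t]}(Jr-r/\rho).$$

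The policy is read off from $q$. With known sizes, a job of size $B$ that has waited $w$ is served if and only if

$$w+B\le t\qquad\text{and}\qquad\int_0^Bq(t-w-v)\,dv\le1.$$

With unknown sizes, it receives the time-out $s\in[0,t-w]$ that minimizes

$$\int_0^sq(t-w-v)\overline F(v)\,dv+\overline F(s).$$

Some values require no computation. For $\alpha=3/2$, (3.26) gives $\Psi_1(0)\ge3/2$. So when $\beta\to0$, every policy has asymptotically at least 50% more late jobs than (1.3) predicts. For the same $\alpha$, Corollary 2.4 bounds the gain from size information by $27/8$.

We have not carried out simulations. The constant $\varepsilon_0$ produced by our proof is very small, so Theorem 2.1 does not say how close $\gamma$ is to $L$ at moderate deadlines. In that range, Lemma 3.2(b) gives a lower bound that is valid for every $t$.
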